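\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sm}{\mathsf S_\alpha}
\newcommand{\one}{\mathbf 1}

\title{The Rate of Convergence to the Infinite-message Limit of Two-terminal Interactive Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As the number $t$ of messages grows, the sum-rate-distortion function of two-terminal interactive source coding decreases to a limit, which Ma and Ishwar characterized as the least element of a family of functionals. In this paper the worst-case speed of this convergence is determined. If the smaller source alphabet has $k$ symbols, the distance to the limit is $O(k/t)$ for every source pmf, all distortion functions and all distortion levels. The bound covers lossless function computation and zero-error information complexity. For a function with $N$ inputs, it reduces the number of messages known to suffice for accuracy $\epsilon$ from $(N/\epsilon)^{O(N)}$ to $O(\sqrt N/\epsilon)$. A family of lossy problems shows that the order $k/t$ is attained for all $t\ge k\ge5$. When one source is binary and the other has alphabet $\Y$, the distance is $O(|\Y|^2/t^2)$. Whether the convergence is quadratic for every fixed pair of alphabets remains open.
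\end{abstract}

\section{Introduction}

This paper concerns the number of messages needed in two-terminal interactive source coding. Terminals $A$ and $B$ observe long iid sequences of samples of $X$ and $Y$, whose joint pmf $p$ is defined on a finite set $\X\times\Y$. They take turns sending $t$ block-coded messages. Each terminal then outputs a sequence, and the two outputs must meet per-sample distortion levels $\mathbf D=(D_A,D_B)$. The least total rate is $R^A_{sum,t}(p,\mathbf D)$ if $A$ speaks first and $R^B_{sum,t}(p,\mathbf D)$ if $B$ does. Both decrease to the same limit $R_{sum,\infty}(p,\mathbf D)$. Whenever this limit is finite, we define the \emph{gap}
\[
\Delta_t:=\max\{R^A_{sum,t},R^B_{sum,t}\}-R_{sum,\infty}.
\]

Ma and Ishwar \cite{MI} proved that $H(X|Y)+H(Y|X)-R_{sum,\infty}$ is the least functional that lies above its zero-message counterpart and is concave under perturbations of either marginal. Their algorithm computes it by alternating concavification, at one iteration per message. They obtained no bound on $\Delta_t$, and asked whether the uniform and quadratic convergence seen in their experiments holds in general. Our objective is to find the worst-case order of $\Delta_t$.

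\subsection{Contributions}

The characterization of \cite{MI} is shown to be stable: a functional that satisfies its concavity conditions up to an error $\epsilon$ still gives a bound, up to an error $O(\sqrt{k\epsilon})$. Here $k=\min\{|\X|,|\Y|\}$. This yields $\Delta_t=O(k/t)$ with an absolute constant (Theorem~\ref{thm:upper}).

A matching lower bound is constructed (Theorem~\ref{thm:lower}). For $t\ge k\ge5$, the supremum of $\Delta_t$ over all problems whose smaller alphabet has $k$ symbols is therefore $\Theta(k/t)$. Equivalently, for small $\epsilon$, the number of messages needed for accuracy $\epsilon$ is $\Theta(k/\epsilon)$ in the worst case. The second alphabet in this construction grows with $t$.

When one source is binary, the question of \cite{MI} is answered affirmatively: the convergence is quadratic, uniformly over pmfs and distortion criteria (Theorem~\ref{thm:binary}).

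\subsection{Related work}

The finite-message rates were characterized in \cite{Kaspi,MI11}. In lossless computation, the infinite-message limit corresponds to zero-error information complexity (see \cite{BR}). Braverman, Garg, Pankratov and Weinstein \cite{BGPW} showed that the gap for the Boolean AND function is $\Theta(1/t^2)$. To our knowledge, the best general bound is that of Braverman and Schneider \cite{BS}. For a Boolean function with $N=|\X\times\Y|$ inputs, they showed that $(N/\epsilon)^{O(N)}$ rounds give accuracy $\epsilon$. They asked for the worst-case rate, and in particular whether the exponential dependence on $N$ is necessary. Corollary~\ref{cor:ic} shows that it is not. Alternating concavification also arises in the theory of bi-martingales \cite{AH}, in secure computation \cite{BKMN}, and in Bayesian conversations \cite{PSSZ}, where its convergence is analyzed for binary types and piecewise bilinear payoffs.

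Our upper bounds borrow Krylov's method of shaking and mollification \cite{Krylov}, in the form used by Barles and Jakobsen \cite{BJ} to compare a Bellman equation with a switching system. The bundling scheme of \cite{BS}, in which signals are sent before they are needed, is an operational relative of this method. What we add is a multiplicative noise whose level is optimized for each symbol, and a recursion that turns the resulting estimate into a bound in terms of $t$.

\subsection{Paper organization and notation}

Section~\ref{sec:problem} recalls the results that we use. Sections~\ref{sec:upper} and \ref{sec:lower} establish the upper and lower bounds, and Section~\ref{sec:binary} treats a binary source. The longer lemmas are proved in the appendices.

Information is measured in nats, and $D(\cdot\|\cdot)$ is relative entropy. We write $[m]=\{1,\dots,m\}$ and $v_+=\max\{v,0\}$, and $\one$ is an all-ones vector. For a nonnegative array $p$ on $\X\times\Y$, the total mass is $|p|$, the row sums are $p_x$, and the column sums are $q_y$. The arrays $hp$ and $pg$ have entries $h_xp(x,y)$ and $p(x,y)g_y$. ``Positive'' means that all entries are positive, and ``homogeneous'' means positively homogeneous of degree one.

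\section{Interactive source coding problem}\label{sec:problem}

Let $d_A(x,y,z)$ and $d_B(x,y,z)$ be nonnegative real-valued distortion functions with finite reproduction alphabets. A $t$-message \emph{protocol} with initial terminal $A$ is a sequence $U^t=(U_1,\dots,U_t)$ of finite-valued random variables such that $U_i-(X,U^{i-1})-Y$ is a Markov chain for odd $i$, and $U_i-(Y,U^{i-1})-X$ is a Markov chain for even $i$. Its \emph{rate} is $I(X;U^t|Y)+I(Y;U^t|X)$. The output of $A$ is a function of $(U^t,X)$, and that of $B$ is a function of $(U^t,Y)$.

\begin{fact}[{\cite{MI11}, \cite[Sec.~VII]{MI}}]\label{fact}
$R^A_{sum,t}(p,\mathbf D)$ is the minimum rate of a protocol whose expected distortions are at most $\mathbf D$. The alphabets of the $U_i$ may be bounded in terms of $t,|\X|,|\Y|$ alone. The minimum is convex, nonincreasing and lower semicontinuous in $\mathbf D$. For $\mathbf D=0$ and Hamming distortions relative to functions $f_A,f_B$, it equals the minimum sum-rate for computing $f_A,f_B$ losslessly.
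\end{fact}

Fix $\lambda=(\lambda_A,\lambda_B)\ge0$. Let $J^A_t(p)$ be the minimum of the rate plus $\lambda_A\E d_A+\lambda_B\E d_B$ over $t$-message protocols with initial terminal $A$. Let $\Phi(p)=H(X|Y)+H(Y|X)$, and let $\rho^A_t=\Phi-J^A_t$ be the \emph{rate reduction functional}. Define $\rho_t^B$ in the same way, and extend all these functionals homogeneously to nonnegative arrays. For $t=0$,
\[
\rho_0(p)=\Phi(p)-\lambda_A\sum_x\min_z\sum_yp(x,y)d_A(x,y,z)-\lambda_B\sum_y\min_z\sum_xp(x,y)d_B(x,y,z).
\]
Conditioning on $U_1$ gives the recursion of \cite{MI}, here in Lagrangian form:
\begin{equation}\label{eq:rec}
\rho^A_t(p)=\max\Big\{\sum_u\rho^B_{t-1}(h^up):\ h^u\ge0,\ \sum_uh^u=\one\Big\}.
\end{equation}
The recursion for $\rho^B_t$ scales columns instead of rows.

\begin{definition}
A homogeneous functional $V$ is \emph{$A$-concave} if $h\mapsto V(hp)$ is concave for every $p$, that is, if $V((h+h')p)\ge V(hp)+V(h'p)$. It is \emph{$B$-concave} if the same holds for $g\mapsto V(pg)$.
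\end{definition}

By \eqref{eq:rec}, $\rho^A_t$ is $A$-concave and $\rho^B_t$ is $B$-concave. Both are continuous, by the cardinality bounds in Fact~\ref{fact}. Both are at most $\min\{\rho^A_{t+1},\rho^B_{t+1}\}$, and they increase to a common limit $\rho_\infty$. Define the nonincreasing sequence
\[
e_t:=\sup_{|p|=1}\big[\rho_\infty(p)-\min\{\rho^A_t(p),\rho^B_t(p)\}\big].
\]
By Fact~\ref{fact} and convex duality, $R^A_{sum,t}=\sup_{\lambda\ge0}(J^A_t-\lambda\cdot\mathbf D)$, and likewise for $B$. Hence \emph{any bound on $e_t$ that is independent of $\lambda$ is also a bound on $\Delta_t$}.

Terminal $A$ may send $X$, after which $B$ can simulate any protocol and send back its transcript. This adds at most $H(X|Y)$ to the rate. Allowing for a null first message, we obtain
\begin{equation}\label{eq:e3}
e_3\le\ln|\X|.
\end{equation}

\section{Convergence of $R_{sum,t}$ to $R_{sum,\infty}$}\label{sec:upper}

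The converse in \cite{MI} requires a single functional that is both $A$-concave and $B$-concave. Finitely many iterations do not provide one. We show that they provide an approximation to one, and that the approximation can be repaired.

\subsection{Nearly concave functionals}

\begin{definition}
An \emph{$\epsilon$-pair} consists of continuous homogeneous functionals $\bar\rho^A,\bar\rho^B\ge\rho_0$ such that $\bar\rho^A$ is $A$-concave, $\bar\rho^B$ is $B$-concave, and $|\bar\rho^A(p)-\bar\rho^B(p)|\le\epsilon|p|$ for all $p$.
\end{definition}

\begin{lemma}\label{lem:pair}
For $t\ge3$ there is an $(e_t/t)$-pair with $\bar\rho^A\le\rho^A_{2t}$ and $\bar\rho^B\le\rho^B_{2t}$.
\end{lemma}
\begin{IEEEproof}
Let $\bar\rho^A$ and $\bar\rho^B$ be the averages of $\rho^A_i$ and $\rho^B_i$ over $t<i\le2t$. Since $\rho^A_i\le\rho^B_{i+1}$, the difference telescopes:
$\bar\rho^A-\bar\rho^B\le(\rho^B_{2t+1}-\rho^B_{t+1})/t\le e_t|p|/t$.
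The reverse inequality is symmetric.
\end{IEEEproof}

\subsection{Smoothing by multiplicative noise}

For a positive vector $\alpha=(\alpha_x)$, let $\nu_x$ be Poisson with mean $\alpha_x$, and let $G_x$ be a sum of $\nu_x$ standard exponential variables. All these variables are independent. Put $\xi_x=G_x/\alpha_x$, which has mean $1$ and variance $2/\alpha_x$, and define
\[
\Sm W(p):=\E\,W(\xi p).
\]
Since row scalings commute with column scalings, $\Sm$ preserves both kinds of concavity.

\begin{lemma}\label{lem:smooth}
Let $W$ be continuous and homogeneous, and let $p$ be positive.
\begin{itemize}
\item[(i)] $\Sm\rho_0(p)\ge\rho_0(p)-\sum_x2p_x/\alpha_x$.
\item[(ii)] If $W$ is $A$-concave, then $\Sm W\le W$, and $\Sm W$ is nondecreasing in each $\alpha_x$.
\item[(iii)] $\Sm W(hp)$ is smooth in positive $\alpha$ and $h$. If $|W|\le\epsilon$ on pmfs and $|p|=1$, then for every real vector $h$,
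\begin{align}
|\alpha_x\partial_{\alpha_x}\Sm W(p)|&\le\epsilon\big(3\min\{\alpha_x,\sqrt{\alpha_x}\}+2p_x\big),\label{eq:da}\\
\Big|\tfrac{d}{ds}\Sm W((\one+sh)p)\big|_{s=0}\Big|&\le\epsilon\sum_x|h_x|(\sqrt{\alpha_x}+2p_x),\label{eq:d1}\\
\Big|\tfrac{d^2}{ds^2}\Sm W((\one+sh)p)\big|_{s=0}\Big|&\le\epsilon\sum_xh_x^2(4\alpha_x+8p_x).\label{eq:d2}
\end{align}
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:smooth}. Part (i) bounds the information that the noise reveals. Part (iii) shows that smoothing turns a uniformly small error into an error with small derivatives.

\subsection{Main result}

The following proposition is the stable form of the converse in \cite{MI}, which it recovers as $\epsilon\to0$.

\begin{proposition}\label{prop:stable}
For every $\epsilon$-pair with $0<\epsilon\le1$ and every pmf $p$,
\[
\rho_\infty(p)\le\min\{\bar\rho^A(p),\bar\rho^B(p)\}+108\sqrt{|\X|\epsilon}.
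\]
\end{proposition}
\begin{IEEEproof}
For positive $p$ define $V(p)=\min_\alpha V_\alpha(p)$, where
\[
V_\alpha(p)=\Sm\bar\rho^B(p)+\sum_x\Big(\frac{2p_x}{\alpha_x}+4\epsilon\alpha_x|p|+100\sqrt{\epsilon p_x|p|}\Big).
\]
The first term is bounded in $\alpha$. The sum tends to infinity, locally uniformly in $p$, when some $\alpha_x$ tends to $0$ or $\infty$. Thus the minimum is attained and $V$ is continuous and homogeneous. We verify three properties on positive arrays.

1) $V\ge\rho_0$, by Lemma~\ref{lem:smooth}(i).

2) $V$ is $B$-concave, because every $V_\alpha$ is.

3) $V$ is $A$-concave. Let $|p|=1$, let $\alpha$ be a minimizer at $p$, and write $\bar\rho^B=\bar\rho^A+W$. By Lemma~\ref{lem:smooth}(ii) and \eqref{eq:da},
\[
0=\alpha_x\partial_{\alpha_x}V_\alpha(p)\ge-\epsilon(3\alpha_x+2p_x)-2p_x/\alpha_x+4\epsilon\alpha_x .
\]
Hence $\alpha_x^2\le2p_x\alpha_x+2p_x/\epsilon$, which gives $\alpha_x\le4\sqrt{p_x/\epsilon}$. Now take $h\ne0$ with $\sum_xp_xh_x=0$. Since $\Sm\bar\rho^A$ is $A$-concave, \eqref{eq:d2} gives
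\[
\tfrac{d^2}{ds^2}V_\alpha((\one+sh)p)\big|_{s=0}\le\sum_xh_x^2\big(4\epsilon\alpha_x+8\epsilon p_x-25\sqrt{\epsilon p_x}\big)<0.
\]
Consider a segment of positive pmfs that are row scalings of one another. At each interior point, $V$ is touched from above by a smooth function with negative second derivative. So $V$ minus its chord has no interior minimum, and $V$ is concave on the segment. Homogeneity gives $A$-concavity.

By continuity, the $h^u$ in \eqref{eq:rec} may be taken positive, with a supremum in place of the maximum. Induction on $i$ using 1)--3) then gives $\rho^A_i,\rho^B_i\le V$ on positive arrays. For a positive pmf, the choice $\alpha_x=\sqrt{p_x/\epsilon}$ and Lemma~\ref{lem:smooth}(ii) give
\[
V(p)\le\bar\rho^A(p)+\epsilon+106\sum_x\sqrt{\epsilon p_x}\le\min\{\bar\rho^A(p),\bar\rho^B(p)\}+108\sqrt{|\X|\epsilon}.
\]
The resulting bound on $\rho^A_i$ extends to all pmfs by continuity. Letting $i\to\infty$ completes the proof.
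\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For every $p$, all $d_A,d_B$, every feasible $\mathbf D$ and every $t\ge3$,
\[
\Delta_t\le10^5\,\frac{\min\{|\X|,|\Y|\}}{t}.
\]
\end{theorem}
\begin{IEEEproof}
By symmetry, let $k=|\X|$ be the smaller size. We claim that for $t\ge3$,
\[
e_{2t}\le108\sqrt{ke_t/t}.
\]
If $0<e_t/t\le1$, this follows from Lemma~\ref{lem:pair} and Proposition~\ref{prop:stable}. If $e_t=0$ it is trivial, and if $e_t/t>1$ it follows from \eqref{eq:e3}. Thus $v_t:=te_t/k$ satisfies $v_{2t}\le216\sqrt{v_t}$ and $v_3\le3$. So $v_t\le216^2$ for all $t=3\cdot2^j$. By monotonicity, $e_t\le2\cdot216^2k/t$ for all $t\ge3$, independently of $\lambda$.
\end{IEEEproof}

For a function $f$ on $\X\times\Y$, let $IC_{t,p}(f)$ be the infimum of the rates of $t$-message protocols whose transcript determines $f$ on \emph{every} input. Let $IC_p(f)$ be its limit as $t\to\infty$, as in \cite{BS}.

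\begin{corollary}\label{cor:ic}
For $t\ge3$, $IC_{t,p}(f)-IC_p(f)\le10^5\min\{|\X|,|\Y|\}/t$. In particular, $O(\sqrt N/\epsilon)$ rounds suffice for accuracy $\epsilon$.
\end{corollary}
\begin{IEEEproof}
Let $p$ be positive. The inputs consistent with a transcript form a rectangle. Both terminals can compute $f$ exactly when $f$ is constant along the rows and along the columns of every such rectangle, that is, constant on it. So $IC_{t,p}(f)$ is the lossless sum-rate for $f_A=f_B=f$, and Theorem~\ref{thm:upper} applies. The rate of a protocol is a combination of conditional entropies of $X$ and of $Y$. It is therefore continuous in $p$, uniformly over protocols, and the bound extends to all $p$.
\end{IEEEproof}

\section{A matching lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. For all $k\ge5$ and $t\ge3$ there is a problem with independent sources, $|\X|\le k$, finite $\Y$ and $d_B\equiv0$, for which
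\[
\Delta_t\ge c_0\min\{1,k/t\}.
\]
\end{theorem}

The idea is as follows. The posterior of $X$ can perform a random walk on a three-dimensional lattice of mesh $\delta$, visiting about $\delta^{-2}$ distinct sites. Terminal $B$ knows a sparse random set of marked sites, and stopping on one of them earns a reward of order $\delta^2$. Only one site can usefully be examined per message. This produces a gap of order $1/t$. To gain the factor $k$, we use about $k$ such walks and force them to be run one after another.

\subsection{The sources and a reference protocol}

If $k\ge4+10^{12}$, let $Q=10^4$ and $m=\lfloor(k-1)/(3+Q^3)\rfloor$. Otherwise let $Q=m=1$. Let $L$ be the least even integer not below $\max\{4,Q,\sqrt{640t/m}\}$, and put
\[
K=m(3+Q^3),\quad\delta=\frac1{2L},\quad n=\frac{L^2}4,\quad\theta=\frac1n,\quad\eta=\frac1{2000K},\quad\gamma=\frac{\eta\delta^2}8 .
\]
The \emph{sites} are the points $s=\one+\delta v\in[\frac12,\frac32]^3$ with $v\in\{-L,\dots,L\}^3$. The \emph{class} of $s$ is $c(s)=v\bmod Q\in\mathbb Z_Q^3$.

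The alphabet $\X$ consists of a symbol $*$ of probability $1/2$ and $K$ further symbols, each of probability $1/(2K)$. These are $(j,w)$ for $j\in[m]$ and $w\in[3]$, and $(j,c)$ for $j\in[m]$ and $c\in\mathbb Z_Q^3$. Terminal $B$ holds iid Bernoulli$(\theta)$ bits $Y=(Y_{j,s})$, independent of $X$. Given a transcript, $X$ and $Y$ remain independent. We denote their posteriors by $a$ and $b$, and write
\[
b_{j,s}=b(Y_{j,s}=1),\qquad\bar a(x)=Ka(x),\qquad\ell_x=\bar a(x)/a(*)\quad(x\ne*).
\]
Thus $\ell_x$ is the likelihood ratio of the transcript for $X=x$ against $X=*$. Let $\PP^*$ and $\E^*$ denote probability and expectation given $X=*$.

The \emph{reference protocol} has stages $j=1,\dots,m$. Stage $j$ starts at $s=\one$ and proceeds as follows.
\begin{enumerate}
\item $B$ announces $Y_{j,s}$. If this bit is $1$, or $s$ is on the boundary of the cube, or $n-1$ steps have been made, set $s_j=s$ and go to 3).
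\item $A$ names one of the six neighbors $s'$ of $s$. The probability of $s'$ is $s'_w/(6s_w)$ if $X=(j,w)$, and $1/6$ for all other values of $X$. Set $s=s'$ and return to 1).
\item If $X=(j,c)$ with $c\ne c(s_j)$, then $A$ announces $X$ and the protocol is \emph{interrupted}. Otherwise $A$ says ``continue''.
\end{enumerate}

For each transcript $z$ of this protocol, let $a_z,b_z$ be the posteriors, and let $\mathcal I_z$ be the set of pairs $(j,s_j)$ whose bit was announced to be $1$. Then $b_z$ is the prior conditioned on the announced bits. If $z$ is interrupted, $a_z$ is a point mass. Otherwise $a_z$ has likelihood ratios
\begin{equation}\label{eq:target}
\ell_{j,w}=(s_j)_w,\qquad\ell_{j,c(s_j)}=1,\qquad\ell_{j,c}=0\ \text{ for }c\ne c(s_j).
\end{equation}
Define the \emph{reward} $\beta_z=\gamma\,a_z(*)\,|\mathcal I_z|$.

Under $\PP^*$, each stage follows a simple random walk that is independent of $Y$. Extend this walk to $n-1$ steps, and let $\Omega\le n$ be the number of distinct points that it visits. Simple random walk on $\mathbb Z^3$ never returns to its origin with probability greater than $0.65$ \cite{Spitzer}, so $\E^*\Omega\ge0.65n$. By Kolmogorov's inequality, the walk meets the boundary with probability at most $n/L^2=1/4$. Since $1-(1-\theta)^\Omega\ge\theta\Omega/2$, the stage finds a $1$ with probability at least $\theta(0.65n-0.25n)/2=1/5$. Consequently
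\begin{equation}\label{eq:reward}
\E\beta_z=\tfrac\gamma2\,\E^*|\mathcal I_z|\ge\gamma m/10 .
\end{equation}

\subsection{A potential function}

For a nonnegative sequence $v$, define the one-sided maximal function
\[
\mathsf M_jv=\max_{1\le i<j}\frac1{j-i}\sum_{i\le i'<j}v_{i'},\qquad\mathsf M_1v=0 .
\]
With $\sigma_i=\sum_c\bar a(i,c)$, define three convex functions of $a$:
\begin{align*}
\Pi^1_{j,s}&=\delta\sum_{w}\big(|\bar a(j,w)-s_wa(*)|-\delta a(*)/4\big)_+,\\
\Pi^2_{j,s}&=\big(a(*)/2-\bar a(j,c(s))\big)_+,\\
\Pi^3_j&=\big(\mathsf M_j\sigma-8a(*)\big)_+ .
\end{align*}
The first is positive when walk $j$ is away from $s$. The second is positive when the class of $s$ has been ruled out. The third is positive when step 3) has yet to be performed in many earlier stages. Let
\begin{gather*}
g_{j,s}(a)=2\gamma a(*)-\eta(\Pi^1_{j,s}+\Pi^2_{j,s}+\Pi^3_j),\qquad f(v)=\frac{(v-2\theta)_+}{1-2\theta},\\
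F(a,b)=\sum_{j,s}f(b_{j,s})\,g_{j,s}(a).
\end{gather*}

\begin{lemma}\label{lem:terminal}
For every reference transcript $z$ and all pmfs $a,b$,
\[
D(a\|a_z)+D(b\|b_z)-\beta_z\ge-F(a,b).
\]
\end{lemma}

\begin{lemma}\label{lem:drift}
The final posteriors of every $t$-message protocol satisfy $\E F(a,b)\le\gamma m/20$. This remains true if $B$ also holds side information that is independent of $(X,Y)$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:terminal} and \ref{app:drift}.

\subsection{Proof of Theorem~\ref{thm:lower}}

The output of $A$ may depend on $X$, so we add a device that ties it to the transcript. Let $M$ be a large integer. The full source at $B$ is $\widetilde Y=(Y,(T_z)_z)$, where the $T_z$ are independent and uniform on $[M]$, one for each reference transcript. Terminal $A$ outputs a pair $(z,\hat T)$. We first allow the distortion to take negative and infinite values, and set
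\[
d_A=\ln\frac{p_X(x)}{a_z(x)}+\ln\frac{p_Y(y)}{b_z(y)}-\beta_z-\ln M
\]
if $\hat T=T_z$ and $a_z(x)b_z(y)>0$, and $d_A=\infty$ otherwise.

Call the rate plus $\E d_A$ the \emph{cost}. Since the sources are independent, the rate is the expectation of $D(a\|p_X)+D(\tilde b\|p_{\widetilde Y})$, where $\tilde b$ is the posterior of $\widetilde Y$. The reference protocol, followed by the announcement of $T_z$, thus has cost $-\E\beta_z$. By \eqref{eq:reward}, this is at most $-\gamma m/10$.

Now take any $t$-message protocol of finite cost, and condition on its transcript. Suppose that the output takes $r$ distinct values of $z$ as $x$ ranges over the support of $a$. The transcript determines $T_z$ for each of them, so
\[
D(\tilde b\|p_{\widetilde Y})\ge D(b\|p_Y)+r\ln M .
\]
If $r=1$, the conditional cost is at least $D(a\|a_z)+D(b\|b_z)-\beta_z$, and hence at least $-F(a,b)$ by Lemma~\ref{lem:terminal}. If $r\ge2$, it is at least $\ln M$ minus a constant that does not depend on $M$. Since $F$ is bounded, this too exceeds $-F(a,b)$ when $M$ is large. By Lemma~\ref{lem:drift}, the cost is at least $-\gamma m/20$.

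Next replace the value $\infty$ by a finite number $\Lambda$. By Fact~\ref{fact}, the $t$-message protocols may be taken from a compact set and the output maps from a finite set. So the minimum cost increases to its previous value as $\Lambda\to\infty$. Fix $\Lambda$ such that it is at least $-3\gamma m/40$ for both initial terminals. The cost of the reference protocol is unchanged.

Finally, add a constant to make $d_A$ nonnegative, and let $D_A$ be the distortion of the reference protocol. Every $t$-message protocol with distortion at most $D_A$ has a rate exceeding that of the reference protocol by at least
\[
\frac{\gamma m}{40}=\frac1{40\cdot64000\,(3+Q^3)L^2}.
\]
Since $Q\le10^4$, $m=\Theta(k)$ and $L^2=O(1+t/m)$, the theorem follows.\hfill$\blacksquare$

\section{Quadratic convergence for a binary source}\label{sec:binary}

\begin{theorem}\label{thm:binary}
If $|\X|=2$, then for every $p$, all $d_A,d_B$, every feasible $\mathbf D$ and every $t\ge3$,
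\[
\Delta_t\le10^7\,|\Y|^2/t^2 .
\]
\end{theorem}

The argument of Corollary~\ref{cor:ic} transfers this bound to information complexity. The AND function \cite{BGPW} then shows that the exponent $2$ cannot be improved.

When $X$ is binary, the messages of $A$ can all be obtained by stopping one random walk, as in Skorokhod embedding. Terminal $B$ then only needs to say when to stop. The next lemma, proved in Appendix~\ref{app:binary}, expresses this by replacing $B$-concavity with a first-order condition.

\begin{lemma}\label{lem:binary}
Let $|\X|=2$. Suppose that $V\ge\rho_0$ is homogeneous and $A$-concave on positive arrays, and that
\begin{equation}\label{eq:stop}
V(p(\one+g))\ge V(p)+\rho_0(pg)\quad\text{for all positive }p,g .
\end{equation}
Then $V\ge\rho_\infty$ on positive arrays.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:binary}]
Take the pair from Lemma~\ref{lem:pair}, with $\epsilon=e_t/t$. We have $\epsilon\le1$ by \eqref{eq:e3}, and we may assume $\epsilon>0$. In this proof $\Sm$ scales columns, and Lemma~\ref{lem:smooth} is used with the terminals exchanged. For positive $p$ define $V(p)=\min_\alpha V_\alpha(p)$, where
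\[
V_\alpha(p)=\Sm\bar\rho^A(p)+\sum_y\Big(\frac{2q_y}{\alpha_y}+8\epsilon\sqrt{\alpha_y}\,|p|+18\,\epsilon^{2/3}q_y^{1/3}|p|^{2/3}\Big).
\]
As in Proposition~\ref{prop:stable}, the minimum is attained, and $V$ is continuous, homogeneous, $A$-concave and at least $\rho_0$.

We check \eqref{eq:stop}. Let $|p|=1$, let $\alpha$ be a minimizer at $p$, and write $\bar\rho^A=\bar\rho^B+W$. By Lemma~\ref{lem:smooth}(ii) and \eqref{eq:da},
\[
0\ge-\epsilon(3\sqrt{\alpha_y}+2q_y)-2q_y/\alpha_y+4\epsilon\sqrt{\alpha_y}.
\]
Hence $\sqrt{\alpha_y}\le\max\{4q_y,(4q_y/\epsilon)^{1/3}\}\le4(q_y/\epsilon)^{1/3}$. Differentiate $V_\alpha(p(\one+sg))$ at $s=0$. There are three contributions.
\begin{itemize}
\item By $B$-concavity and Lemma~\ref{lem:smooth}(i), $\Sm\bar\rho^B$ contributes at least $\Sm\bar\rho^B(pg)\ge\rho_0(pg)-\sum_y2q_yg_y/\alpha_y$.
\item By \eqref{eq:d1}, $\Sm W$ contributes at least $-6\epsilon^{2/3}\sum_yq_y^{1/3}g_y$.
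\item The explicit sum contributes at least $\sum_y2q_yg_y/\alpha_y+6\epsilon^{2/3}\sum_yq_y^{1/3}g_y$.
\end{itemize}
The derivative is therefore at least $\rho_0(pg)$. By homogeneity this holds for every positive $p$. Apply it at $p(\one+sg)$, with $g/(\one+sg)$ in place of $g$. The continuous function $s\mapsto V(p(\one+sg))-s\rho_0(pg)$ is then touched from above at each point by a smooth function with nonnegative derivative. Its left Dini derivatives are nonnegative, so it is nondecreasing. This proves \eqref{eq:stop}.

For a positive pmf, Lemma~\ref{lem:binary} and the choice $\alpha_y=(q_y/\epsilon)^{2/3}$ give
\[
\rho_\infty\le\bar\rho^B+\epsilon+28\,\epsilon^{2/3}\sum_yq_y^{1/3}\le\min\{\bar\rho^A,\bar\rho^B\}+30(|\Y|\epsilon)^{2/3}.
\]
As before, this extends to all pmfs, so $e_{2t}\le30(|\Y|e_t/t)^{2/3}$. Thus $v_t:=t^2e_t/|\Y|^2$ satisfies $v_{2t}\le120v_t^{2/3}$ and $v_3\le9$. It follows that $v_t\le120^3$ for $t=3\cdot2^j$, and that $e_t\le4\cdot120^3|\Y|^2/t^2$ for all $t\ge3$.
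\end{IEEEproof}

\section{Concluding remarks}

We have shown that the worst-case distance from the $t$-message sum-rate-distortion function to its limit is of order $k/t$ for $t\ge k\ge5$, where $k$ is the size of the smaller alphabet. The upper bound is uniform in the pmf, so it also tells when the alternating concavification algorithm of \cite{MI} can be stopped. We have not tried to optimize the constants.

Two questions are not settled here. First, if both alphabets are fixed and have at least three symbols, we obtain only $O(1/t)$, whereas the AND function gives a lower bound of order $1/t^2$. Theorem~\ref{thm:lower} rules out a quadratic bound whose constant depends only on the smaller alphabet. It does not rule out one whose constant depends on both. Second, the problems in Theorem~\ref{thm:lower} are lossy and have a very large second alphabet. We do not know whether the bound $O(\sqrt N/\epsilon)$ is optimal for Boolean functions.

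\appendices

\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}

(i) The homogeneous extension of $H(Y|X)$ is linear under row scalings, and the two distortion terms enter $\rho_0$ as convex functions of $p$. Further,
\[
H(X|Y)=-\sum_{x,y}p(x,y)\ln p(x,y)+\sum_yq_y\ln q_y,
\]
and the last sum is convex. By Jensen's inequality, $\Sm\rho_0(p)\ge\rho_0(p)-\sum_xp_x\E[\xi_x\ln\xi_x]$. Finally, $\E[\xi_x\ln\xi_x]\le\E[\xi_x(\xi_x-1)]=2/\alpha_x$.

(ii) Regard $G_x$ as a compound Poisson process at time $\alpha_x$. Then $G_x/\alpha_x$ is a reversed martingale with mean $1$. Both claims follow from Jensen's inequality.

(iii) For $\zeta_x>0$, the logarithm of the density of $(\nu_x,\zeta_x\xi_x)$ at $(\nu,u)$ equals
\[
-\alpha_x+2\nu\ln\alpha_x-\nu\ln\zeta_x-\alpha_xu/\zeta_x
\]
up to terms free of $\alpha_x$ and $\zeta_x$. This includes the atom at $(0,0)$. We may differentiate $\Sm W(\zeta p)$ under the integral sign, which gives smoothness. At $\zeta=\one$, the three derivatives in \eqref{eq:da}--\eqref{eq:d2} equal $\E[W(\xi p)\Sigma]$, where $\Sigma$ is respectively
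\[
2\nu_x-G_x-\alpha_x,\qquad\sum_xh_x(G_x-\nu_x),\qquad\Big(\sum_xh_x(G_x-\nu_x)\Big)^2+\sum_xh_x^2(\nu_x-2G_x).
\]
Since $|W(\xi p)|\le\epsilon\sum_xp_x\xi_x$, each is bounded in absolute value by $\epsilon\widetilde\E|\Sigma|$, where $\widetilde\E$ is expectation with the weight $\sum_xp_x\xi_x$.

By Mecke's formula for Poisson processes \cite{LP}, weighting by $\xi_x$ replaces $(\nu_x,G_x)$ by $(\nu_x+1,G_x+\Gamma)$, with $\Gamma$ an independent Gamma$(2,1)$ variable. So under $\widetilde\E$ this replacement is made in one coordinate, chosen independently with probabilities $p_x$. We have $\E(\Gamma-2)^2=2$, $\E(\Gamma-1)^2=3$ and $\E(1+2\Gamma)=5$. Without the weight:
\begin{itemize}
\item $2\nu_x-G_x-\alpha_x$ has mean $0$ and variance $2\alpha_x$. By the triangle inequality, its mean absolute value is also at most $(\sqrt2+1)\alpha_x$.
\item $G_x-\nu_x$ has mean $0$ and variance $\alpha_x$.
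\item $\nu_x+2G_x$ has mean $3\alpha_x$.
\end{itemize}
The first two facts give \eqref{eq:da} and \eqref{eq:d1}. For \eqref{eq:d2}, the square has $\widetilde\E$-mean $\sum_xh_x^2(\alpha_x+3p_x)$, and the remaining sum contributes at most $\sum_xh_x^2(3\alpha_x+5p_x)$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:terminal}}\label{app:terminal}

Let $\varphi(u)=u\ln u-u+1$, so that $D(a\|a')=\sum_xa'(x)\varphi(a(x)/a'(x))$. The elementary inequalities $\varphi(u)\ge(u-2)_+$ and $\varphi(u)\ge(\sqrt u-1)^2$ will be used. The second implies
\begin{equation}\label{eq:phi}
\frac{(u-v)^2}{u+v}\le4\big(\varphi(u)+\varphi(v)\big),\qquad(u/2-v)_+\le12\big(\varphi(u)+\varphi(v)\big).
\end{equation}
We may assume that both divergences in the lemma are finite.

\emph{Pairs outside $\mathcal I_z$.} If $z$ announces $Y_{j,s}=0$, then $f(b_{j,s})=0$. For an unannounced bit, note that $\Pi^1_{j,s}+\Pi^2_{j,s}+\Pi^3_j\le3K$, so $g_{j,s}\ge-1/2$. As $\theta\le1/4$,
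\[
-f(b_{j,s})g_{j,s}(a)\le(b_{j,s}-2\theta)_+\le\theta\varphi(b_{j,s}/\theta).
\]
The right side is at most the divergence between the marginals of $b$ and $b_z$ on that bit. Since $b_z$ is a product pmf, these terms sum to at most $D(b\|b_z)$.

\emph{Pairs in $\mathcal I_z$.} Here $f(b_{j,s})=1$, so it remains to prove
\begin{equation}\label{eq:found}
\beta_z-\sum_{(j,s)\in\mathcal I_z}g_{j,s}(a)\le D(a\|a_z).
\end{equation}
If $z$ is interrupted at stage $i$, then $a$ is a point mass at some $(i,c)$, and all pairs in $\mathcal I_z$ have $j\le i$. Every term in \eqref{eq:found} then vanishes.

Otherwise let $u_x=a(x)/a_z(x)$ on the support of $a_z$. By \eqref{eq:target}, $a_z(*)\ge2/5$, and $a_z(x)\ge1/(5K)$ on that support. Hence
\[
\mathcal E:=m\varphi(u_*)+\sum_{x\ne*}\varphi(u_x)\le5K\,D(a\|a_z).
\]
We bound the contributions to \eqref{eq:found} in turn, using $a_z(*)\le1$.

1) For $s=s_j$, the $w$-th term of $\Pi^1_{j,s}$ is at most $\delta(\frac32e-\delta u_*/4)_+$, where $e=|u_{j,w}-u_*|$. If this is positive, then $\delta u_*<6e$, so $\delta(u_{j,w}+u_*)\le13e$. The term is then at most $20e^2/(u_{j,w}+u_*)\le80(\varphi(u_{j,w})+\varphi(u_*))$.

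2) Let $\hat u_j=u_{j,c(s_j)}$. Then $\Pi^2_{j,s_j}\le(u_*/2-\hat u_j)_+\le12(\varphi(u_*)+\varphi(\hat u_j))$.

3) We have $\Pi^3_j\le(\mathsf M_j\hat u-4)_++8(1/2-u_*)_+$, and the last term is at most $96\varphi(u_*)$. The one-sided Hardy--Littlewood inequality states that $\#\{j:\mathsf M_jv>\mu\}\le\sum_iv_i/\mu$ for $v\ge0$ and $\mu>0$. Apply it at level $\mu/2$ to the entries of $\hat u$ that exceed $\mu/2$, and integrate over $\mu>4$. This gives
\[
\sum_j(\mathsf M_j\hat u-4)_+\le2\sum_i\hat u_i\big(\ln(\hat u_i/2)\big)_+\le4\sum_i\varphi(\hat u_i).
\]

4) $\beta_z-2\gamma a(*)|\mathcal I_z|\le2\gamma m(1/2-u_*)_+\le24\eta m\varphi(u_*)$.

Adding these bounds, the left side of \eqref{eq:found} is at most $400\eta\mathcal E\le D(a\|a_z)$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:drift}}\label{app:drift}

Let $(a_r,b_r)$ be the posteriors after $r$ messages. They form a martingale in which each message changes only the sender's component. Initially $F=0$.

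Call $(j,s)$ \emph{live} at time $r<t$ if $g_{j,s}(a_r)>0$. In that case $a_r(*)>0$, and each of the three penalties is less than $2\gamma a_r(*)/\eta=\delta^2a_r(*)/4$. With $\sigma'_i=\sum_c\ell_{i,c}$, a live pair therefore satisfies
\begin{equation}\label{eq:live}
\max_w|\ell_{j,w}-s_w|<\delta/2,\qquad\ell_{j,c(s)}>1/4,\qquad\mathsf M_j\sigma'<9 .
\end{equation}
Let $\mathcal N$ be the number of pairs that are ever live.

\emph{Step 1: $\E F(a_t,b_t)\le4\gamma\theta\,\E^*\mathcal N$.} A message from $A$ does not increase the expectation of $F$, because $F$ is concave in $a$. Under a message from $B$, the conditional expected increment of $f(b_{j,s})$ is nonnegative, by convexity. So only live pairs can increase $\E F$, each by at most $2\gamma a(*)$ times that increment.

Let $Z=a(*)\min\{b_{j,s},2\theta\}/(1-2\theta)$. Its conditional mean is preserved by messages from $A$. Under a message from $B$, its expected decrement is $a(*)$ times the expected increment of $f(b_{j,s})$. Also $0\le Z\le4\theta a(*)$. If $T$ is the first time at which $(j,s)$ is live, the total contribution of this pair is at most
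\[
2\gamma\,\E[Z_T;T<\infty]\le8\gamma\theta\,\PP(X=*,T<\infty)=4\gamma\theta\,\PP^*(T<\infty).
\]
Summing over pairs proves the claim.

\emph{Step 2: the leading stage.} From now on we work under $\PP^*$, where each $\ell_x$ is a nonnegative supermartingale. Let $\phi_r$ be the largest $j$ for which $\mathsf M_j\sigma'<9$ has held at some time up to $r$, and let $\phi_{-1}=1$. By \eqref{eq:live}, a pair that is live at time $r$ has $j\le\phi_r$, and at most one site is live for each $j$. So at most $t$ pairs are live at a time $r$ with $j=\phi_r$. If $m=1$, there are no others.

\emph{Step 3: the overtaken stages.} Suppose $m>1$, so that $Q=10^4$. Let $r_j$ be the first time at which $\phi_r>j$. When $\phi$ jumps from $i$ to $i'$, we have $\sum_{i\le j<i'}\sigma'_j<9(i'-i)$ at that time. Hence, along every path,
\[
\sum_{j:\,r_j<\infty}\ \sum_c\ell_{j,c}(r_j)\le9m .
\]
By the maximal inequality, the conditional probability that $\ell_{j,c}$ exceeds $1/4$ at some time from $r_j$ on is at most $4\ell_{j,c}(r_j)$. Consider the pairs $(j,c)$ for which a site of class $c$ is live for $j$ at some time from $r_j$ on. By \eqref{eq:live}, their expected number is at most $36m$.

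Fix such a pair $(j,c)$. Let $\tau_1<\tau_2<\cdots$ be the times from $r_j$ on at which a new site of class $c$ is live for $j$. At these times $0<\ell_{j,w}\le2$ for all $w$. Between two consecutive such times, some $\ell_{j,w}$ changes by at least $(Q-1)\delta\ge Q\delta/2$. Let $\Psi=\sum_w\sqrt{\ell_{j,w}}$. The identity
\[
\sqrt v=\sqrt u+\frac{v-u}{2\sqrt u}-\frac{(\sqrt v-\sqrt u)^2}{2\sqrt u}
\]
and optional stopping show that, conditionally on the transcript at a finite time $\tau_i$,
\[
\E^*\big[\Psi(\tau_i)-\Psi(\min\{\tau_{i+1},t\})\big]\ge\frac{(Q\delta)^2}{64\sqrt2}\,\PP^*(\tau_{i+1}<\infty).
\]
The left sides telescope, with $\Psi\ge0$ and $\Psi(\tau_1)\le3\sqrt2$. Given $\tau_1<\infty$, the expected number of finite $\tau_i$ is thus at most $1+384/(Q\delta)^2\le1600L^2/Q^2$.

Steps 2 and 3 give $\E^*\mathcal N\le t+57600\,mL^2/10^8$. Since $\theta=4/L^2$ and $L^2\ge640t/m$, Step 1 yields
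\[
\E F(a_t,b_t)\le16\gamma\Big(\frac{t}{L^2}+\frac{57600\,m}{10^8}\Big)\le\frac{\gamma m}{20}.
\]
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:binary}}\label{app:binary}

By continuity, it suffices to consider protocols in which all messages have positive probability on all inputs. We may also send each message one bit at a time. Such a protocol $\pi$ is a finite binary tree, and its value $\pi(p)$ is defined recursively. At a leaf it is $\rho_0(p)$. If the root belongs to $A$, it is $\pi^0(h^0p)+\pi^1(h^1p)$, where $\pi^0,\pi^1$ are the subtrees and $h^0+h^1=\one$. A root belonging to $B$ scales columns instead. The value is homogeneous, and by \eqref{eq:rec} its supremum over $\pi$ is $\rho_\infty(p)$.

We show that for all protocols $\pi_1,\dots,\pi_j$ and all positive $p,g_1,\dots,g_j$,
\begin{equation}\label{eq:bundle}
\sum_i\pi_i(pg_i)\le V\Big(p\sum_ig_i\Big).
\end{equation}
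The case $j=1$ proves the lemma. The proof is by induction on the total number of nodes.

\emph{Case 1: some $\pi_i$ is a leaf.} If $j=1$, use $V\ge\rho_0$. Otherwise apply the induction hypothesis to the other protocols, and then \eqref{eq:stop}.

\emph{Case 2: the root of some $\pi_i$ belongs to $B$, or sends a bit independent of the inputs.} Replace $\pi_i$ by its two subtrees, splitting $g_i$ accordingly. Both sides of \eqref{eq:bundle} are unchanged, and there is one node fewer.

\emph{Case 3: neither of the above holds.} Then each root belongs to $A$ and splits $\one$ into two linearly independent positive vectors $h_i^0,h_i^1\in\mathbb R^2$. Let $\mathcal K_i$ be the cone that they generate. It contains $\one$ in its interior. So $\bigcap_i\mathcal K_i$ is a two-dimensional cone, generated by two vectors $h^0,h^1$ that we scale to satisfy $h^0+h^1=\one$. For $u\in\{0,1\}$, write
\[
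h^u=c_{iu0}h_i^0+c_{iu1}h_i^1,\qquad c_{iuv}\ge0 .
\]
Linear independence gives $c_{i0v}+c_{i1v}=1$.

Let $\pi_{i,u}$ have the same subtrees as $\pi_i$, with the root probabilities replaced by $c_{iuv}h_i^v/h^u$ (entrywise) for $v=0,1$. If one of the two coefficients vanishes, let $\pi_{i,u}$ be just the remaining subtree. By homogeneity,
\[
\pi_i(pg_i)=\pi_{i,0}(h^0pg_i)+\pi_{i,1}(h^1pg_i).
\]
For each $u$, the vector $h^u$ lies on an extreme ray of some $\mathcal K_i$, so some coefficient $c_{iuv}$ vanishes. The family $(\pi_{i,u})_i$ therefore has fewer nodes than $(\pi_i)_i$. By the induction hypothesis and $A$-concavity,
\[
\sum_i\pi_i(pg_i)\le\sum_{u}V\Big(h^up\sum_ig_i\Big)\le V\Big(p\sum_ig_i\Big).
\]
\hfill$\blacksquare$

\begin{thebibliography}{10}
\bibitem{MI} N.~Ma and P.~Ishwar, ``The infinite-message limit of two-terminal interactive source coding,'' arXiv:0908.3512.
\bibitem{Kaspi} A.~H. Kaspi, ``Two-way source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, pp.~735--740, 1985.
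\bibitem{MI11} N.~Ma and P.~Ishwar, ``Some results on distributed source coding for interactive function computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~9, pp.~6180--6195, 2011.
\bibitem{BR} M.~Braverman and A.~Rao, ``Information equals amortized communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, pp.~6058--6069, 2014.
\bibitem{BGPW} M.~Braverman, A.~Garg, D.~Pankratov, and O.~Weinstein, ``From information to exact communication,'' in \emph{Proc. ACM Symp. Theory of Computing}, 2013, pp.~151--160.
\bibitem{BS} M.~Braverman and J.~Schneider, ``Information complexity is computable,'' arXiv:1502.02971.
\bibitem{AH} R.~J. Aumann and S.~Hart, ``Bi-convexity and bi-martingales,'' \emph{Israel J. Math.}, vol.~54, pp.~159--180, 1986.
\bibitem{BKMN} S.~Basu, H.~A. Khorasgani, H.~K. Maji, and H.~H. Nguyen, ``Geometry of secure two-party computation,'' in \emph{Proc. IEEE Symp. Foundations of Computer Science}, 2022.
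\bibitem{PSSZ} R.~Paes Leme, J.~Schneider, H.~Shang, and S.~Zheng, ``Bayesian conversations,'' arXiv:2307.08827.
\bibitem{Krylov} N.~V. Krylov, ``On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients,'' \emph{Probab. Theory Related Fields}, vol.~117, pp.~1--16, 2000.
\bibitem{BJ} G.~Barles and E.~R. Jakobsen, ``Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations,'' \emph{Math. Comp.}, vol.~76, pp.~1861--1893, 2007.
\bibitem{Spitzer} F.~Spitzer, \emph{Principles of Random Walk}, 2nd~ed. New York: Springer, 1976.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge: Cambridge University Press, 2017.
\end{thebibliography}

\end{document}
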